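\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bK}{\mathbf K}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\sA}{\mathscr A}
\newcommand{\sF}{\mathscr F}
\newcommand{\sH}{\mathscr H}
\newcommand{\sK}{\mathscr K}
\newcommand{\sO}{\mathscr O}
\newcommand{\sS}{\mathscr S}
\newcommand{\sT}{\mathscr T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
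\newcommand{\cX}{\mathcal X}
\newcommand{\N}{\mathrm N}
\newcommand{\rL}{\mathrm L}
\newcommand{\rd}{\mathrm d}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\gm}{\mathrm{gm}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\Rig}{\mathrm{RigDA}}
\newcommand{\Chow}{\mathrm{Chow}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Kim}{\mathrm{Kim}}
\newcommand{\Lef}{\mathrm{Lef}}
\newcommand{\Par}{\mathrm{Par}_T}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Tropical Hodge isomorphisms and motives]{Hodge isomorphisms for tropical Dolbeault cohomology and finite-dimensional motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G22, 14C15, 14C25}

\begin{abstract}
We express tropical Dolbeault cohomology and its monodromy map in terms of nearby motives. Over the completed algebraic closure of a local field of positive characteristic, we show that the surjectivity in Liu's conjecture on Hodge isomorphisms is equivalent to the Kimura--O'Sullivan and Lefschetz standard conjectures over global function fields. The full conjecture is equivalent to these together with a weak form of Parshin's conjecture.
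\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a proper smooth scheme over an algebraically closed non-Archimedean field $K$. The real forms of Chambert-Loir and Ducros \cite{CLD} on $X^\an$ define the tropical Dolbeault cohomology groups $H^{p,q}_\trop(X)$. Liu constructed a monodromy map
\[\N_X\colon H^{p,q}_\trop(X)\to H^{p-1,q+1}_\trop(X)\]
and proposed the following form of Hodge symmetry.

\begin{conjecture}[{\cite[Conjecture 5.2]{Liu}}]\label{conj}
If the residue field of $K$ is algebraic over a finite field, then $\N_X^{p-q}\colon H^{p,q}_\trop(X)\to H^{q,p}_\trop(X)$ is bijective for all $X$ and all $p\geq q$.
\end{conjecture}

In this article we determine exactly what the conjecture says about algebraic cycles in equal characteristic. From now on, $K$ is the completed algebraic closure of a non-Archimedean local field, $k$ is its residue field, and $\varpi$ is a uniformizer of the local field. Let $F$ be the algebraic closure in $K$ of $k(\varpi)$ if $K$ has positive characteristic, and of $\Q$ otherwise.

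For a finitely generated extension $\kappa$ of $k$, Mikami's tropical $K$-group $K_T^p(\kappa)$ is the image of $\bigwedge^p\kappa^\times_\Q$ in $\prod_w\bigwedge^p\Gamma_w$. Here $w$ runs through all Krull valuations of $\kappa$, and $\Gamma_w$ is the value group tensored with $\Q$. These groups define Zariski sheaves $\sK_T^p$ on smooth varieties \cite{Mik1}. For an algebraically closed field $E$, consider the following statements.
\begin{itemize}
\item $\Kim(E)$, the Kimura--O'Sullivan conjecture: every Chow motive over $E$ is a sum of a motive with a vanishing exterior power and a motive with a vanishing symmetric power.
\item $\Lef(E)$, Grothendieck's standard conjecture of Lefschetz type: for smooth projective varieties over $E$, the inverses of the hard Lefschetz isomorphisms are algebraic.
\item $\Par$: we have $H^q(Y,\sK_T^p)=0$ for $q<p$ and $Y$ smooth projective over $k$.
\end{itemize}
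The last one follows from Parshin's conjecture that the higher $K$-groups of such $Y$ are torsion, and it implies that conjecture for $K_1$ (Lemma \ref{le:parshin}).

\begin{theorem}\label{th:main}
Let $K$, $k$ and $F$ be as above.
\begin{enumerate}
\item (Theorem \ref{th:comparison}) Let $\Psi X$ be the nearby motive of a proper smooth $K$-scheme $X$. There is a motive $\bK$ over $k$, representing the cohomology of the sheaves $\sK_T^p$, such that
\[H^{p,q}_\trop(X)\simeq\Hom(\Psi X,\bK(p)[p+q])\otimes\R.\]
Up to nonzero scalars, $\N_X$ corresponds to the motivic monodromy operator.
\item (Theorem \ref{th:equivalence}) Suppose that $K$ has positive characteristic. Then $\N_X^{p-q}$ is surjective for all $X$ and all $p\geq q$ if and only if $\Kim(F)$ and $\Lef(F)$ hold.
\item (Corollary \ref{co:equivalence}) Suppose that $K$ has positive characteristic. Then Conjecture \ref{conj} holds over $K$ if and only if $\Kim(F)$, $\Lef(F)$ and $\Par$ hold.
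\end{enumerate}
\end{theorem}

We also show that, in positive characteristic, the conjecture over $K$ follows from Parshin's conjecture and Beilinson's conjecture that rational and numerical equivalence agree over $k$ (Proposition \ref{pr:beilinson}). In characteristic zero we obtain sufficient conditions only, and they include the weight-monodromy conjecture. We do not prove Conjecture \ref{conj} itself, and we do not treat fields with larger value groups.

\begin{remark}
The closest earlier results are the following.
\begin{enumerate}
\item Liu proved injectivity for $q=0$ when $X$ is defined over a local field of positive characteristic. He proved bijectivity for $(p,q)=(1,0)$ when $X$ has a strictly semistable model over a local field \cite[Theorem 1.1]{Liu}. Curves are treated in \cite{JW,Jel1}. The analogue for realizable smooth tropical varieties is due to Mikhalkin and Zharkov \cite{MZ}.
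\item Mikami identified tropical cohomology over a trivially valued field with the cohomology of $\sK_T^p$, and constructed a weight spectral sequence for semistable families over a curve \cite{Mik2}. For $p=0$, the motivic nature of these groups was shown by Vezzani \cite{Vez}. Theorem \ref{th:main} (1) builds on their ideas.
\item Standard conjectures, including the one of Hodge type, were used to study degenerate fibers in \cite{BGS,Sai}. Theorem \ref{th:main} involves no positivity conjecture, and does not assume that homological and numerical equivalence agree.
\end{enumerate}
\end{remark}

Both directions of (2) pass through a motivic form of the weight-monodromy conjecture, which we call purity (Definition \ref{de:pure}). In one direction, finite-dimensionality splits $\Psi X$ into shifted Chow motives. Deligne's theorem shows that monodromy induces isomorphisms on their cohomology, and a computation in the Grothendieck group shows that these are isomorphisms of motives.

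In the other direction, surjectivity for the products of $X$ with constant varieties lets us split off Jordan blocks one by one. We then apply purity to degenerating double covers of $\bP^1$, which produces both algebraic cycles and rational equivalences. The reduction of finiteness to hypersurfaces by degeneration, and the comparison with Fermat hypersurfaces, are ideas of Ayoub \cite{Ayo2}, who used them in connection with his conservation conjecture.

\subsection*{Convention}
Motives, Chow groups and $K$-groups have rational coefficients. We rescale $v=-\log|\cdot|$ so that $v(\varpi)=1$; then $v(K^\times)=\Q$. We fix a prime $\ell$ invertible in $k$. Homology and cohomology without specified coefficients are $\ell$-adic, with Tate twists omitted.

\section{Monodromy maps for tropical symbols}

In this section, we describe the sheaves underlying tropical Dolbeault cohomology by valuations. We then express $\N_X$ as a connecting map, and compute the cohomology of a disc and a circle.

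Let $L$ be an extension of $K$ with a real valuation extending $v$, with valuation ring $L^\circ$ and maximal ideal $L^{\circ\circ}$. A \emph{refinement} is a Krull valuation $w$ of $L$ whose ring lies in $L^\circ$. Refinements correspond to valuations of the residue field of $L$. They all restrict to $v$ on $K$, since $k$ has no nontrivial valuation. Put
\[
S^p(L)=\im\Big(\bigwedge\nolimits^pL^\times_\Q\to\prod_w\bigwedge\nolimits^p\Gamma_w\Big),\qquad
T^p(L)=\im\Big(\bigwedge\nolimits^pL^\times_\Q\to\prod_w\bigwedge\nolimits^p\big(\Gamma_w/\Q w(\varpi)\big)\Big),
\]
with $w$ running through the refinements. Both groups are zero for $p<0$.

\begin{lemma}\label{le:symbols}
We have the following.
\begin{enumerate}
\item Both groups are quotients of $K_p^M(L)$. Symbols with an entry in $1+L^{\circ\circ}$ vanish in them.
\item An extension $L\subset L'$ induces injections on $S^p$ and $T^p$. If $L$ is complete and $L'$ is its completed algebraic closure, then $S^p(L')$ and $T^p(L')$ are discrete Galois modules with invariants $S^p(L)$ and $T^p(L)$.
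\item The sequence $0\to T^{p-1}(L)\xrightarrow{\varpi\wedge}S^p(L)\to T^p(L)\to0$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $w(f)\wedge w(1-f)=0$ and $w(1+L^{\circ\circ})=0$. In particular, the groups do not change under completion.

Injectivity in (2) holds because every refinement extends to $L'$. The rest of (2) follows from Galois descent for rational Milnor $K$-groups and exactness of invariants.

For (3), the first map is well defined and injective because $w(\varpi)\wedge\eta=0$ exactly when $\eta$ vanishes modulo $w(\varpi)$. Let $\rho$ be the composite of $v$ with a $\Q$-linear retraction $\R\to\Q$. It factors through every $\Gamma_w$, and $\rho(\varpi)=1$. If $\omega$ vanishes in $T^p(L)$, then $w(\varpi)\wedge w(\omega)=0$ for every $w$. Contracting with $\rho$ gives $\omega=\varpi\wedge\iota_\rho\omega$ in $S^p(L)$.
\end{proof}

On a good analytic space over a complete extension of $K$, let $\sT^p$ be the sheaf associated to
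\begin{equation}\label{eq:presheaf}
U\mapsto\im\Big(\bigwedge\nolimits^p\sO(U)^\times_\Q\to\prod_{x\in U}T^p(\sH(x))\Big).
\end{equation}
Define $\sS^p$ in the same way.

\begin{lemma}\label{le:stalk}
The stalks of $\sS^p$ and $\sT^p$ at $x$ are $S^p(\sH(x))$ and $T^p(\sH(x))$. Hence we have an exact sequence
\begin{equation}\label{eq:extension}
0\to\sT^{p-1}\to\sS^p\to\sT^p\to0.
\end{equation}
\end{lemma}

\begin{proof}
The residue field of $\sO_x$ is dense in $\sH(x)$. So we only need to show that the vanishing locus of an element $\omega\in\bigwedge^p\sO(U)^\times_\Q$ is open. By Lemma \ref{le:symbols} (2), we may assume that $U$ is a torus over $K$ and that $\omega$ is formed from its coordinates.

Let $V$ be a strictly affinoid polyannulus with $x$ in its interior, and let $V^\ad\to V$ be the continuous projection from its adic space. The fiber over an interior point $y$ is the set of all refinements of $\sH(y)$. If $\omega$ vanishes at $w\in V^\ad$, this is a consequence of finitely many relations $w(g)=0$, where the $g$ are monomials in the coordinates and $\varpi$. These are open conditions. The nonvanishing locus in $V^\ad$ is therefore closed and quasi-compact, so its image in $V$ is closed.
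\end{proof}

Recall the map $\tau(f_1\wedge\dots\wedge f_p)=\rd'x_1\wedge\dots\wedge\rd'x_p$, where $x_j=-\log|f_j|$. By \cite[Proposition 3.4]{Liu}, the $q$-th cohomology of its image sheaf, tensored with $\R$, is $H^{p,q}_\trop(X)$. The second part of the next lemma is a version of Jell's comparison of $\N_X$ with the tropical wave operator \cite{Jel2}.

\begin{lemma}\label{le:forms}
Let $X$ be a proper smooth $K$-scheme. On $X^\an$, the sheaf $\sT^p$ is the image of $\tau$. Up to sign, $\N_X$ is the connecting map of \eqref{eq:extension}, tensored with $\R$.
\end{lemma}

\begin{proof}
Let $\omega$ be formed from units $f_1,\dots,f_m$ on a strictly affinoid neighborhood $V$ of $x$. Regard it as a constant $p$-form on $\R^m$. The set $f_\trop(V)$ is a finite union of rational polytopes $\sigma$, and $\tau(\omega)$ vanishes on $V$ exactly when $\omega$ vanishes on each $\sigma$ \cite[\S3.2]{CLD}.

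Suppose that $\omega$ vanishes on each $\sigma$. Consider the points $w\in V^\ad$ for which $(w(f_i))_i$ satisfies the defining inequalities of some $\sigma$. They form a quasi-compact open set containing all classical points, which must be all of $V^\ad$. So $\omega$ vanishes modulo $w(\varpi)$ at every $w\in V^\ad$. Since $X^\an$ has no boundary, $V^\ad$ contains all refinements at $x$. Thus $\omega=0$ in $T^p(\sH(x))$.

Conversely, choose a point of $\sigma$ lying on no rational affine hyperplane except those containing $\sigma$, and choose $y\in V$ above it. If $\omega=0$ in $T^p(\sH(y))$, then $\omega$ vanishes on $\sigma$. This proves the first assertion.

With the same $y$, if $\omega=0$ in $S^p(\sH(y))$, then $\omega$ vanishes on the linear span of $\sigma$. Therefore contraction with the Euler vector field defines a map
\[
\lambda\colon\sS^p\to\sA^{p-1,0},\qquad f_1\wedge\dots\wedge f_p\mapsto\sum_j(-1)^{j-1}x_j\,\rd'x_1\wedge\dots\wedge\widehat{\rd'x_j}\wedge\dots\wedge\rd'x_p.
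\]
We have $\lambda(\varpi\wedge\eta)=\tau(\eta)$. The coordinate formula for $\N$ in \cite[\S2]{Liu} gives $\rd''\lambda=\N\tau$. So $(\tau,\lambda,\N\tau)$ maps \eqref{eq:extension} to the exact sequence
\[0\to\sA^{p-1,0}_{\mathrm{cl}}\to\sA^{p-1,0}\xrightarrow{\rd''}\sA^{p-1,1}_{\mathrm{cl}}\to0,\]
where the subscript denotes $\rd''$-closed forms. Finally, $\N\colon\sA^{p,\bullet}\to\sA^{p-1,\bullet+1}$ is a map of fine resolutions extending $\N\colon\sA^{p,0}_{\mathrm{cl}}\to\sA^{p-1,1}_{\mathrm{cl}}$. The lemma follows.
\end{proof}

Let $\mathbb B=\{|u|\leq1\}$ and $\mathbb T=\{|u|=1\}$.

\begin{lemma}\label{le:disc}
For a complete algebraically closed extension $L$ of $K$, we have
\[R\Gamma(\mathbb B_L,\sT^p)=T^p(L),\qquad R\Gamma(\mathbb T_L,\sT^p)=T^p(L)\oplus\big(T^{p-1}(L)\wedge u\big).\]
\end{lemma}

\begin{proof}
On the analytic projective line $P$ over $L$, put $\sF=(\sO^\times/L^\times(1+\sO^{<1}))\otimes\Q$. We claim that the wedge product is an isomorphism
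\begin{equation}\label{eq:milnor}
T^{p-1}(L)\otimes\sF\xrightarrow{\sim}\sT^p/T^p(L).
\end{equation}
At a point $y$ of type 1 or 4, both stalks vanish. At a point of type 3, $\sF_y$ is spanned by some $u-a$. Every refinement $w$ of $L$ has a unique extension $w'$, and $\Gamma_{w'}=\Gamma_w\oplus\Q w'(u-a)$. The claim follows in this case.

A point of type 2 may be taken to be the Gauss point. Then $\sF_y$ has basis $u-a$, where $a$ runs through representatives of the residue field of $L$. The Steinberg relation for
\[\frac{u-a}{b-a}+\frac{u-b}{a-b}=1\]
shows that \eqref{eq:milnor} is surjective. Given $a$ and $w$, compose the order of vanishing at the reduction of $a$ with the residual valuation of $w$. This gives a refinement $w'$ with $\Gamma_{w'}=\Gamma_w\oplus\Q w'(u-a)$, and with $w'(u-b)\in\Gamma_w$ for $b\neq a$. These refinements detect the coefficient of $u-a$, so \eqref{eq:milnor} is injective.

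For compact $W\subset P$, the relative singular homology $H_*(P,P\setminus W;\Q)$ is concentrated in degree one when $W\neq P$, because $P$ is a tree. It is the space of degree zero divisors on $\pi_0(P\setminus W)$. This functor of $W$ satisfies Mayer--Vietoris and is continuous for decreasing intersections. On the affine line it therefore computes the derived sections of a sheaf \cite[\S7.3.4]{Lur}. Taking rational functions with prescribed divisors identifies this sheaf with $\sF$, as the description of the stalks above shows. Hence $R\Gamma(\mathbb B_L,\sF)=0$ and $R\Gamma(\mathbb T_L,\sF)=\Q u$. Both spaces are compact and contractible, so the lemma follows from \eqref{eq:milnor}.
\end{proof}

\section{Semistable schemes and nearby motives}

In this section, we state the results on motives that we use, and define purity.

Let $\DM(k)$ be the stable category of motives over $k$ and $\DM_\gm(k)$ its subcategory of compact objects. It contains the category $\Chow(k)$ of covariant Chow motives. We write $M\{r\}=M(r)[2r]$ and $h(Y)=M(Y)^\vee$. We write $h_c(Y)$ for the compactly supported version of $h(Y)$.

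There is a bounded weight structure on $\DM_\gm(k)$ in which $P[b]$ has weight $b$ for $P\in\Chow(k)$ \cite{Bon1,Bon2}. Thus $\Hom(M,M')=0$ if $M$ has weights $\leq m$ and $M'$ has weights $>m$. Every object is an extension of such an $M'$ by such an $M$. The weight complex
\[t\colon\DM_\gm(k)\to K^b(\Chow(k))\]
is an exact tensor functor \cite{Aok}. It is conservative and detects weights, and an endomorphism killed by $t$ is nilpotent \cite[Theorem 3.3.1]{Bon1}. Weight complexes are compatible with exact functors of stable categories that preserve weights \cite{Sos}.

The weight spectral sequence degenerates at its second page because of Frobenius weights. So if $tM\simeq\bigoplus_bG_b[b]$ with $G_b\in\Chow(k)$, then $H_i(M)$ has a functorial filtration with graded pieces $H_{i-b}(G_b)$.

We say that a Chow motive has \emph{degree $i$} if its homology is concentrated in degree $i$.

\begin{lemma}\label{le:kimura}
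Suppose that $\Kim(E)$ holds.
\begin{enumerate}
\item The category $\Chow(E)$ is Krull--Schmidt, and its radical is numerical equivalence. Numerically trivial endomorphisms are nilpotent. A motive of even (resp.\ odd) degree has a vanishing exterior (resp.\ symmetric) power.
\item If $E=k$, then every Chow motive is a sum of motives of a single degree. If $P,P'$ have different degrees, then $\Hom(P,P'[j])=0$ for all $j$. An endomorphism of a Chow motive that is bijective on homology is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), see \cite{Kim,And,Jan}. The decomposition in (2) follows from \cite{KM} and (1). The vanishing is the Frobenius argument of Soul\'e, Geisser and Kahn \cite{Gei,Kah}. Over a finite field of definition, Frobenius commutes with all morphisms $P\to P'[j]$. By (1) and the Weil conjectures, it satisfies coprime polynomials on $P$ and $P'$. Finally, an endomorphism of a motive of a single degree has a rational characteristic polynomial, by the trace formula, and a power of that polynomial kills it.
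\end{proof}

Let $\Rig(K)$ be the category of rigid analytic motives. It receives an analytification functor from $\DM(K)$. It also receives a tensor functor $\xi$ from $\DM(k)$, which sends the special fiber of a smooth formal scheme to its generic fiber. Let $\chi$ be the right adjoint of $\xi$. We use the following facts.

\smallskip
\noindent(R1) \cite[Theorem 2.1, Corollary 4.14]{BGV}, \cite{AGV}. We have $\chi\one=\one\oplus\one(-1)[-1]$, with augmentation $\varepsilon$, and $\chi$ identifies $\Rig(K)$ with the category of $\chi\one$-modules. This tensor category is equivalent to that of motives $G$ over $k$ with an ind-nilpotent operator $\N\colon G\to G(-1)$, where $\N$ obeys the Leibniz rule on tensor products. We write the equivalence as $M\mapsto(\Psi M,\N)$. It sends $\xi G$ to $(G,0)$. The right adjoint of $\Psi$ is restriction of scalars $\varepsilon_*$, and $\varepsilon_*G$ corresponds to $\bigoplus_{n\geq0}G(-n)$ with the shift operator.

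\smallskip
\noindent(R2) \cite[Theorem 2.8.15]{AGV}. Compact motives over a rigid space, and morphisms between them, become constant on a small neighborhood of any $K$-point.

\smallskip
We also write $\Psi$ for its composite with analytification, and put $\Psi X=\Psi M(X)$. On motives defined over a discretely valued subfield, this is Ayoub's nearby motive \cite[\S\S1.4, 4]{BGV}. It has the following properties.

\smallskip
\noindent(R3) \cite[Chapter 3, especially \S3.3]{Ayo1}, \cite[\S10]{Ayo3}. Let $\cX$ be a projective flat model of a smooth $X$ over a discrete valuation ring, with geometric special fiber $Y$. There is a morphism $\one_Y\to\Psi_\cX$ of motives on $Y$ that is invertible on the smooth locus, and the direct image of $\Psi_\cX$ on $k$ is $\Psi h(X)$. If $\cX$ is strictly semistable, then the restriction of $\Psi_\cX$ to a component of $Y$ is $j_*\one$, where $j$ is the inclusion of the complement of the other components.

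\smallskip
\noindent(R4) \cite[\S\S10--11]{Ayo3}, \cite[\S1.5]{BGV}. The $\ell$-adic realization of $(\Psi X,\N)$ is the homology of $X$, with its monodromy operator and its Frobenius weights.

\smallskip
\noindent(R5) \cite[\S11]{Ayo3}, \cite[Theorem C]{Pre}. Let $j\colon C\to\overline C$ be the compactification of a smooth curve over $k$, let $x\in\overline C\setminus C$, and let $\cM$ be a constructible motive on $C$. There are a functorial triangle $x^*j_*\cM\to\Upsilon_x\cM\to\Upsilon_x\cM(-1)$ and a functorial map $\Upsilon_x\cM\to\Psi_x\cM$ to the nearby motive at $x$. The latter is split injective.

\begin{definition}\label{de:pure}
A pair $(M,\N\colon M\to M(-1))$ is \emph{pure} if there is a finite decomposition $M=\bigoplus_bG_b[b]$ with $G_b\in\Chow(k)$ such that $\N$ is a sum of maps $G_b\to G_{b-2}\{-1\}$, and
\[\N^b\colon G_b\to G_{-b}\{-b\}\]
is an isomorphism for all $b\geq0$.
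\end{definition}

We use this notion in $\DM_\gm(k)$, in $K^b(\Chow(k))$, and in a category $\cD$ defined below. In $K^b(\Chow(k))$ it passes to direct summands of pairs, since every endomorphism preserves the grading.

\section{Comparison of monodromy maps}

In this section, we show that tropical Dolbeault cohomology depends only on the nearby motive, and we identify the two monodromy maps.

\begin{proposition}\label{pr:represent}
There is a triangle $\bT(-1)[-1]\to\bS\to\bT\xrightarrow{\partial}\bT(-1)$ in $\Rig(K)$ such that
\[\Hom(M(U),\bT(p)[p+q])=H^q(U,\sT^p),\qquad\Hom(M(U),\bS(p)[p+q])=H^q(U,\sS^p)\]
for $U$ smooth affinoid or proper. The triangle induces the long exact sequence of \eqref{eq:extension}.
\end{proposition}

\begin{proof}
Sheafify \eqref{eq:presheaf} for the \'etale topology on smooth rigid spaces. By Lemma \ref{le:stalk}, its stalk at a geometric point $\mathrm{Spa}(L,L^+)$ is $T^p(L)$, so the sheaf is overconvergent. The higher direct images of such a sheaf on the Berkovich space have Galois cohomology groups as stalks \cite[\S3.7]{dJvdP}, \cite[\S8.3]{Hub}. By Lemma \ref{le:symbols} (2), its \'etale cohomology on $U$ is $H^*(U,\sT^p)$.

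Base change to geometric fibers and Lemma \ref{le:disc} show that this cohomology is $\mathbb B$-invariant. They also show that $\omega\mapsto\omega\wedge u$ identifies $\sT^{p-1}$ with the derived internal Hom from the pointed space $(\mathbb T,1)$ to $\sT^p$. So $(\sT^p)_p$ is an $\Omega$-spectrum with respect to $\one(1)[1]$, which we call $\bT$. The sequences \eqref{eq:extension} commute with $\wedge u$. They give the same statements for $\sS^p$, and the triangle.
\end{proof}

Put $\bK=\chi\bT$. We use the homotopy $t$-structure on $\DM(k)$ \cite{Deg}. Its heart is the category of Rost's cycle modules, so vanishing and exactness there can be checked on function fields. The unit of the heart is Milnor $K$-theory $\bK^M$.

\begin{theorem}\label{th:comparison}
The motive $\bK$ lies in the heart, and is the quotient of $\bK^M$ with values $K_T^*(\kappa)$. For a proper smooth $K$-scheme $X$, we have
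\[H^{p,q}_\trop(X)\simeq\Hom(\Psi X,\bK(p)[p+q])\otimes\R.\]
In each bidegree, $\N_X$ is a nonzero multiple of composition with $\N\colon\Psi X\to\Psi X(-1)$.
\end{theorem}

\begin{proof}
Let $U$ be a connected smooth affine $k$-scheme with function field $\kappa$, and choose a smooth formal lift. The tubes of the dense affine open subsets of $U$ are compact. Their intersection is one point $\eta$, with residue field $\kappa$ and value group $\Q$. So the generic cohomology of $\chi\bT$ and $\chi\bS$ is given by the stalks at $\eta$, and both motives lie in the heart.

For a refinement $w$ of $\sH(\eta)$ with residual valuation $\widetilde w$, we have $\Gamma_w=\Q w(\varpi)\oplus\Gamma_{\widetilde w}$. Hence
\begin{equation}\label{eq:generic}
T^p(\sH(\eta))=K_T^p(\kappa),\qquad S^p(\sH(\eta))=K_T^p(\kappa)\oplus\big(\varpi\wedge K_T^{p-1}(\kappa)\big).
\end{equation}
The section $1$ of $\sS^0$ gives a map $\bK^M\to\chi\bS$. By the definition of the bonding maps, it sends a symbol to the wedge product of lifts of its entries. Its image is the first summand in \eqref{eq:generic}, which maps isomorphically to $\bK$. This proves the first assertion and gives a map $\xi\bK\to\bS$.

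Since $k^\times$ is torsion, (R1) shows that $\Hom_{\Rig(K)}(\one,\one(1)[1])$ is a line, spanned by the second summand of $\chi\one$. It contains the class of $\varpi$. This class acts on $\bS$ and $\bT$ by $\wedge\varpi$. Indeed, $\mathbb T\subset\mathbf G_m^\an$ is an isomorphism on motives \cite[\S1.3]{Ayo4}, and the formula $\omega\mapsto\omega\wedge u$ makes sense on all of $\mathbf G_m^\an$. By \eqref{eq:generic} the class is nonzero, and
\[\chi\xi\bK=\bK\oplus\bK(-1)[-1]\to\chi\bS\]
is an isomorphism. Thus $\xi\bK\simeq\bS$, and $\bS\to\bT$ is the counit $\xi\chi\bT\to\bT$.

The algebra $\chi\one$ is connective. So a module structure on an object of the heart is determined by the action of its zeroth homotopy object. As $\varpi$ acts by zero on $\bT$, we get $\bT\simeq\varepsilon_*\bK$. We also get $\End(\bT)\subset\End(\bK)\subset\Hom(\one,\bK)=\Q$.

By (R1), the counit is the inclusion of the summand $n=0$ in $\bigoplus_{n\geq0}\bK(-n)$, and the map to its cone is the shift $\bT\to\bT(-1)$. Therefore $\partial$ differs from the shift by an automorphism of $\bT(-1)$, that is, by a nonzero scalar. Under the adjunction $\Hom(M,\varepsilon_*\bK)=\Hom(\Psi M,\bK)$, the shift becomes composition with $\N$. The theorem now follows from Lemma \ref{le:forms}.
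\end{proof}

\begin{lemma}\label{le:parshin}
Let $Y$ be smooth over $k$. The group $\Hom(M(Y),\bK(p)[p+q])=H^q(Y,\sK_T^p)$ vanishes for $q>p$. It is $\CH^p(Y)$ for $q=p$ and $\CH^p(Y,1)$ for $q=p-1$. Parshin's conjecture implies $\Par$.
\end{lemma}

\begin{proof}
The groups are computed by the Gersten complex, with terms $\bigoplus_{y\in Y^{(q)}}K_T^{p-q}(k(y))$. The surjection $K_j^M\to K_T^j$ is bijective for $j\leq1$, because $k^\times$ is torsion. So the first assertions follow from the corresponding ones for Milnor $K$-theory.

Assume Parshin's conjecture, and let $I$ be the fiber of $\one\to\bK$. Following the method of \cite{Gei}, we show by induction on $p$ that $H^*(U,I(p))=0$ for all smooth $U$. This is clear for $p\leq0$. For $p>0$, the Gysin triangles and the induction hypothesis give $H^i(U,I(p))=H^i(k(U),I(p))$ for connected $U$. The latter group embeds in $H^i(k(U),\Q(p))$, which vanishes for $i>p$. If $U$ is projective and $i\leq p$, the embedding factors through $H^i(U,\Q(p))=0$. The general case follows by alterations \cite{dJ} and transfers. Hence $\bK=\one$, and $\Par$ holds.
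\end{proof}

As a quotient of the unit of the heart, $\bK$ is a commutative algebra in $\DM(k)$. Let $\cD$ be the category of compact $\bK$-modules. We use the same letter for $M\in\DM_\gm(k)$ and for $\bK\otimes M$, so that
\[\Hom_\cD(M,M')=\Hom(M\otimes M'^\vee,\bK).\]
By Lemma \ref{le:parshin}, $\Chow(k)$ is a full subcategory of $\cD$ with no positive extensions. It generates $\cD$, so it is the heart of a bounded weight structure \cite[Theorem 4.3.2]{Bon1}. The functor $t$ factors as
\[\DM_\gm(k)\to\cD\to K^b(\Chow(k)).\]

\begin{lemma}\label{le:pure}
Suppose that $\Psi X$ is pure in $\cD$ for every smooth projective $K$-scheme $X$. Then $\N_X^{p-q}$ is surjective for all proper smooth $X$ and all $p\geq q$. If $\Par$ holds, it is bijective.
\end{lemma}

\begin{proof}
The motive of $X$ is a summand of that of a smooth projective alteration, so we may assume that $X$ is projective. Put $b=p-q$. By Theorem \ref{th:comparison}, the map in question is the sum over $j$ of the maps obtained by applying $\Hom_\cD(-,\one\{q\}[-j])\otimes\R$ to
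\[\N^b\colon G_{j+b}\to G_{j-b}\{-b\}.\]
The terms with $j<0$ vanish. For $j\geq0$, the displayed map is split injective, since $\N^{j+b}$ is an isomorphism on $G_{j+b}$. For $j=0$ it is an isomorphism. Under $\Par$, the terms with $j>0$ vanish too.
\end{proof}

\section{Hodge isomorphisms from finite-dimensional motives}

In this section, we give sufficient conditions for purity. The field $K$ may have any characteristic.

We denote by $\mathrm{WM}$ the weight-monodromy conjecture for smooth projective varieties over $F$, at the place defined by $K$. In positive characteristic it is a theorem of Deligne \cite[1.8.4]{Del}. By (R4), if $t\Psi X\simeq\bigoplus G_b[b]$, it says that $\N^b\colon G_b\to G_{-b}\{-b\}$ is bijective on homology.

A smooth projective $K$-scheme is a fiber of a smooth projective family over a smooth $F$-variety $S$, and $S(F)$ is dense in $S(K)$. So by (R2), it suffices to check purity for varieties defined over $F$.

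\begin{theorem}\label{th:sufficient}
Suppose that $\Kim$ and $\Lef$ hold over both $F$ and $k$, and that $\mathrm{WM}$ holds. Then $\Psi X$ is pure in $\DM_\gm(k)$ for every smooth projective $K$-scheme $X$.
\end{theorem}

\begin{proof}
Let $X$ be connected of dimension $n$ over $F$. By $\Lef(F)$ and Lemma \ref{le:kimura} (1), we have $M(X)=\bigoplus_iM_i$ with $M_i$ of degree $i$. Powers of the hyperplane class give $M_{2n-i}\simeq M_i\{n-i\}$, and hence
\begin{equation}\label{eq:selfdual}
M_i^\vee\{i\}\simeq M_i.
\end{equation}
For $i<n$, the hard Lefschetz isomorphism factors through a smooth hyperplane section. So for $i\neq n$, the motive $M_i$ is a twist of a summand of the motive of that section. The same statements hold over $k$.

\emph{Step 1.} We show that $t\Psi M_i\simeq\bigoplus_bG_{i,b}[b]$, with $G_{i,b}$ of degree $i-b$.

Since $\Chow(k)$ is Krull--Schmidt, we may represent $t\Psi M_i$ by a complex with numerically trivial differentials. Let $G_{i,b}$ be its term of weight $b$. An exterior or symmetric power of the complex vanishes, according as $i$ is even or odd. Modulo numerical equivalence, $G_{i,b}[b]$ is a direct summand of the complex, so it is killed by the same power.

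Consider a summand of $G_{i,b}$ whose degree is not congruent to $i-b$ modulo $2$. Its numerical motive has both a vanishing exterior power and a vanishing symmetric power, so it is zero. The summand is then zero by Lemma \ref{le:kimura} (1). Thus consecutive terms of the complex have degrees of opposite parity, and the differentials vanish by Lemma \ref{le:kimura} (2). The homology of $\Psi M_i$ is concentrated in degree $i$, so $G_{i,b}$ has degree $i-b$.

\emph{Step 2.} We lift this decomposition to $\DM_\gm(k)$.

Let $M$ be any object with $tM\simeq\bigoplus_{b\leq m}G_b[b]$, where the $G_b$ have distinct degrees. Then $M$ has weights $\leq m$. Choose $M\to P[m]$, with $P$ a Chow motive and with fiber of weights $<m$. The projection $tM\to G_m[m]$ factors through $P[m]$, so it lifts to a map $M\to G_m[m]$. By induction on the number of terms, its fiber is $\bigoplus_{b<m}G_b[b]$. The connecting map vanishes by Lemma \ref{le:kimura} (2). Hence
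\[\Psi M_i\simeq\bigoplus_bG_{i,b}[b].\]
By the same lemma, the only components of $\N$ that can be nonzero are the maps $G_{i,b}\to G_{i,b-2}\{-1\}$.

\emph{Step 3.} It remains to show that
\begin{equation}\label{eq:graded}
\N^b\colon G_{i,b}\to G_{i,-b}\{-b\}
\end{equation}
is an isomorphism. It is bijective on homology by $\mathrm{WM}$. By Lemma \ref{le:kimura} (2), it is enough to show that its source and target are abstractly isomorphic.

For a motive $P$ of degree $d$, put $P^*=P^\vee\{d\}$. This defines an involution of $K_0(\Chow(k))$ that preserves degrees and commutes with twists. By \eqref{eq:selfdual}, we have $G_{i,b}^*\simeq G_{i,-b}\{-b\}$. By the Krull--Schmidt property, \eqref{eq:graded} is therefore an isomorphism exactly when the class $[G_{i,b}]$ is fixed by $*$. In that case $[G_{i,-b}]$ is fixed as well.

We argue by induction on $n$, the case $n=0$ being clear. Our assertion is the purity of $t\Psi X$, which passes to summands. So by \cite[Theorem 8.2]{dJ}, we may assume that $X$ has a projective strictly semistable model. By (R3), the restriction of $\Psi_\cX$ to each open stratum is an iterated extension of shifted Tate objects. Therefore
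\[[t\Psi X]=\sum_{i,b}(-1)^b[G_{i,b}]\]
is an integral combination of twists of the motives of the closed strata. It is fixed by $*$, by \eqref{eq:selfdual} over $k$. The terms with $i\neq n$ are fixed by the induction hypothesis, applied to a hyperplane section. The remaining terms $G_{n,b}$ have distinct degrees, so each is fixed.
\end{proof}

\begin{proposition}\label{pr:beilinson}
Suppose that rational and numerical equivalence agree over $k$, and that $\Par$ and $\mathrm{WM}$ hold. Then Conjecture \ref{conj} holds over $K$.
\end{proposition}

\begin{proof}
By $\Par$, the functor $\cD\to K^b(\Chow(k))$ is an equivalence. The category $\Chow(k)$ is semisimple \cite{Jan}. So every complex splits, and homology is conservative on $\Chow(k)$. Hence $\mathrm{WM}$ implies that $\Psi X$ is pure in $\cD$, and Lemma \ref{le:pure} applies.
\end{proof}

\section{Algebraic cycles from Hodge isomorphisms}

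In this section, $K$ has positive characteristic. We prove the converse of Theorem \ref{th:sufficient}.

\begin{theorem}\label{th:equivalence}
The following are equivalent.
\begin{enumerate}
\item[(a)] The map $\N_X^{p-q}$ is surjective for all proper smooth $K$-schemes $X$ and all $p\geq q$.
\item[(b)] The complex $t\Psi X$ is pure for all smooth projective $K$-schemes $X$.
\item[(c)] $\Kim(F)$ and $\Lef(F)$ hold.
\item[(d)] The motive $\Psi X$ is pure in $\DM_\gm(k)$ for all smooth projective $K$-schemes $X$.
\end{enumerate}
\end{theorem}

Most of the work lies in deducing (c) from (b). \emph{We assume (b) in the five lemmas below.} The first one transports the vanishing of a cycle from one fiber of a family to another.

\begin{lemma}\label{le:rigidity}
Let $C\subset\bP^1_K$ be an open subset containing $0$ and $\infty$, and let $Z\to C$ be smooth and projective. Suppose that $e\in\CH^r(Z)$ restricts to zero on $Z_\infty$. Then its restriction $e_0\colon M(Z_0)\to\one\{r\}$ satisfies $t\Psi(e_0)=0$.
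\end{lemma}

\begin{proof}
Take $\epsilon\in K^\times$ and pull the family back along $u\mapsto\epsilon(u+u^{-1})$, obtaining $Z'\to C'$. The fibers at $u=0$ and $u=\infty$ are both $Z_\infty$. So $e\cup\{u\}$ has zero residues along them, and extends to a motivic cohomology class $\alpha\in H^{2r+1}(Z',\Q(r+1))$.

Let $W$ be a smooth projective alteration of a compactification of $Z'$ over $\bP^1$, and let $W'$ be its part over $C'$. Extend $e|_{W'}$ to a cycle $\overline e$ on $W$. The class $\alpha|_{W'}$ and the class $\overline e\cup\{u\}$ on $\{u\neq0,\infty\}$ agree on the overlap. By Mayer--Vietoris, $\alpha|_{W'}$ extends to
\[\beta\colon M(W)\to\one\{r+1\}[-1].\]
Write $t\Psi W=\bigoplus G_b[b]$. Then $t\Psi(\beta)$ is a map $G_{-1}\to\one\{r+1\}$. Its composite with $\N$ is zero, since monodromy is trivial on the target. As $\N\colon G_1\to G_{-1}\{-1\}$ is an isomorphism, we get $t\Psi(\beta)=0$. The map $M(W')\to M(Z')$ is split surjective, so $t\Psi(\alpha)=0$.

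Now choose $\epsilon$ so small that, by (R2), the relative motive of $Z$ and the morphism $e$ are constant on the disc of radius $|\epsilon|$ around $0$. The circle $\mathbb T$ maps into this disc. So the part of $Z'^{\an}$ over $\mathbb T$ has motive $M(Z_0)\otimes M(\mathbb T)$, and $\alpha$ restricts there to $e_0\otimes\{u\}$. Since $\{u\}\colon M(\mathbb T)\to\one(1)[1]$ is split surjective, the lemma follows.
\end{proof}

\begin{lemma}\label{le:kimk}
$\Kim(k)$ holds.
\end{lemma}

\begin{proof}
Let $Y$ be connected, smooth and projective of dimension $n\geq1$, and assume the result in smaller dimensions. Choose a hypersurface $\{f=0\}\subset\bP^{n+1}_k$ whose smooth locus has an open subset $U$ isomorphic to a dense open subset of $Y$. After adding a hyperplane if necessary, its degree $d$ is invertible in $k$. Let $g$ be the Fermat form of degree $d$, and consider the pencil
\[f+(\varpi+x)g=0,\qquad x\in\bP^1_K.\]
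Its fiber at $\infty$ is the Fermat hypersurface. Its fiber $X$ at $0$ is smooth, since $\varpi$ is transcendental over $k$.

Let $\eta$ be the hyperplane class. The relative projector $\Delta-d^{-1}\sum_i\eta^i\times\eta^{n-i}$ cuts out the primitive motives of the smooth members. At $\infty$, the primitive motive is finite-dimensional \cite{SK,Kim} of degree $n$, so its $m$-th exterior or symmetric power vanishes for some $m$. The projector onto this power is a cycle on the $2m$-fold fiber product of the family. By Lemma \ref{le:rigidity}, the same power kills the image under $t\Psi$ of the primitive motive of $X$. By (b), it follows that $t\Psi h(X)$ is a sum of shifts of finite-dimensional motives.

Now pass to the Verdier quotient of $K^b(\Chow(k))$ by the complexes of finite-dimensional motives. By alterations and the induction hypothesis, $h(Y\setminus U)$ and its dual vanish there, as do their twists. So the maps $h_c(U)\to h(Y)\to h(U)$ become isomorphisms. By (R3), their composite factors through $\Psi h(X)$, which becomes zero. Hence $h(Y)$ is a retract of a complex of finite-dimensional motives. It is then a retract of the term of weight zero.
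\end{proof}

\begin{lemma}\label{le:fixed}
Let $V$ be a connected smooth projective $k$-scheme of dimension $n$, and let $V\to\bP^1$ be a surjective morphism that is smooth over $0$. Let $i\colon D\to V$ be the fiber at $0$. There is an algebraic correspondence $\gamma\colon H^*(D)\to H^*(V)$ such that $i^*\gamma$ is the projector onto $\im i^*$ along $\ker i_*$.
\end{lemma}

\begin{proof}
The space $\im i^*$ consists of the monodromy invariants, and monodromy is semisimple \cite[3.4.13, 6.2.12]{Del}. The orthogonal complement of $\im i^*$ is $\ker i_*$. So $H^*(D)=\im i^*\oplus\ker i_*$.

Let $Q$ be the conic $yz=\varpi w^2$ over $k[\![\varpi]\!]$, mapping to $\bP^1$ by $(y+z)/w$. Both lines of its special fiber map isomorphically to $\bP^1$, and the node lies over $0$. Put $\cX=V\times_{\bP^1}Q$. Along its special fiber, it is smooth over $Q$ above the node and \'etale over $V_{k[\![\varpi]\!]}$ elsewhere. So it is strictly semistable, with special fiber $V\cup_DV$. Let $X$ be its geometric generic fiber.

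By (R3), the cone of $\one\to\Psi_\cX$ is $\one_D(-1)[-1]$. Hence $t\Psi h(X)$ is represented by a complex
\[h(D)\{-1\}\longrightarrow h(V)\oplus h(V)\xrightarrow{(i^*,-i^*)}h(D)\]
in weights $1,0,-1$. By (b), it is homotopy equivalent to a complex $\bigoplus G_b[b]$ with zero differential. A homotopy provides a morphism $\gamma_0$ of Chow motives with $i^*\gamma_0i^*=i^*$. So $i^*$ and its transpose $i_*$ have kernels, images and cokernels in $\Chow(k)$, and $G_{-1}\simeq\coker i^*$.

Duality on $X$ gives $G_1\simeq G_{-1}^\vee\{-n\}$, and purity gives $G_1\simeq G_{-1}\{-1\}$. Therefore
\[\coker i^*\simeq(\coker i^*)^\vee\{1-n\}=\ker i_*.\]
The natural map $\ker i_*\to\coker i^*$ is bijective on cohomology, so it is an isomorphism by Lemmas \ref{le:kimk} and \ref{le:kimura} (2). Thus $h(D)=\im i^*\oplus\ker i_*$. Take $\gamma$ to be the first projector followed by $\gamma_0$.
\end{proof}

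\begin{lemma}\label{le:lefschetz}
$\Lef(k)$ and $\Lef(F)$ hold.
\end{lemma}

\begin{proof}
Let $Y$ be connected, smooth and projective of dimension $n$ over $k$. Let $\iota\colon D\to Y$ be a smooth hyperplane section and $\rL$ the Lefschetz operator. We claim that for $j<n$ there is an algebraic map $\lambda\colon H^j(D)\to H^j(Y)$ such that $\iota^*\lambda$ is the projector onto $\im\iota^*$ along $\ker\iota_*$. By weak Lefschetz, this implies $\lambda\iota^*=1$.

We use induction on $j$, for all $Y$ at once. Let $a\colon B\to D$ be a smooth hyperplane section, and let $V\to\bP^1$ be the corresponding pencil, where $V$ is the blow-up of $Y$ along $B$. The restriction to the fiber $D$ is
\[i^*=(\iota^*,a_*)\colon H^j(Y)\oplus H^{j-2}(B)\to H^j(D).\]
The restriction $H^{j-2}(Y)\to H^{j-2}(B)$ is bijective, and its inverse $\mu$ is algebraic by induction. Hence $i^*=\iota^*\circ(1,\rL\mu)$. In particular, $i^*$ and $\iota^*$ have the same image in degree $j$. This image is everything for $j<n-1$. For $j=n-1$, its orthogonal complement is $\ker i_*=\ker\iota_*$. So $\lambda=(1,\rL\mu)\gamma$ proves the claim, with $\gamma$ as in Lemma \ref{le:fixed}.

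The inverse of $\rL^{n-j}=\iota_*\rL_D^{n-1-j}\iota^*$ on $H^j(Y)$ is now $\lambda\circ(\rL_D^{n-1-j})^{-1}\circ{}^t\lambda$. It is algebraic by induction on $n$. This proves $\Lef(k)$.

Let $X$ be smooth projective over $F$, and let $\theta\in H^*(X\times X)$ be the inverse of a hard Lefschetz isomorphism. By \cite{dJ} and \cite[Theorem 3.5]{IT}, there is a smooth projective alteration $\phi\colon Z\to X\times X$ that is the geometric generic fiber of a morphism $V\to\overline C$. Here $V$ and the curve $\overline C$ are smooth projective over $k$. We may assume that all the data spread out to smooth families over a dense open $C\subset\overline C$. Choose a finite map $\overline C\to\bP^1$ whose fiber at $0$ is reduced and lies in $C$. Let $D\subset V$ be the fiber of the composite.

The class $\phi^*\theta$ is a global section of a local system on $C$, so its restriction to $D$ lies in $\im i^*$. That restriction is algebraic by $\Lef(k)$. By Lemma \ref{le:fixed}, it comes from an algebraic class on $V$, which must induce the same global section. So $\phi^*\theta$ is algebraic, and so is $\theta=(\deg\phi)^{-1}\phi_*\phi^*\theta$.
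\end{proof}

\begin{lemma}\label{le:kimF}
$\Kim(F)$ holds.
\end{lemma}

\begin{proof}
It suffices to show that every homologically trivial $\gamma\in\End(M(X))$ is nilpotent, for all smooth projective $X$ over $F$. Indeed, the K\"unneth projectors are algebraic by Lemma \ref{le:lefschetz}, and they then lift to Chow projectors. Large exterior or symmetric powers of their images have no cohomology, so they vanish.

Let $n=\dim X$. Spread $X$ and $\gamma$ out to a smooth projective family $\cX\to C$ over a smooth curve over $k$. Put $Z=\cX\times_C\cX$ and $\cM=M_C(\cX)\otimes M_C(\cX)^\vee$, and let $\gamma$ act on the first factor. Then $\gamma$ acts on the triangle
\[h_c(Z)\{n\}\to h(Z)\{n\}\to\bigoplus_{x\in\overline C\setminus C}x^*j_*\cM,\]
whose first two terms are the direct images of $\cM$ with and without compact supports.

For each $x$, the completed algebraic closure of $k(C)$ at $x$ is isomorphic to $K$. So (b) gives $t\Psi_x\cM=\bigoplus G_b[b]$. The homology of $G_b$ is a subquotient of that of the generic fiber of $\cM$, so $\gamma$ kills it. By Lemma \ref{le:kimk}, $\gamma$ is nilpotent on $t\Psi_x\cM$, and hence on $\Psi_x\cM$. By (R5), it is nilpotent on the third term of the triangle.

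Some power $\gamma^m$ on $h(Z)\{n\}$ therefore factors through the first map of the triangle. That map goes from weights $\leq0$ to weights $\geq0$, so it factors through a Chow motive $P$ over $k$. Write $\gamma^m=a'a$, where $a$ has target $P$. By the Leray spectral sequence, $\gamma$ is nilpotent on $H^*(Z)$. So $aa'$ is nilpotent on the homology of $P$, and hence nilpotent by Lemma \ref{le:kimk}. Thus $\gamma$ is nilpotent on $h(Z)\{n\}$. Applying this to the identity in $\Hom(\one,h(Z)\{n\})=\End(M_C(\cX))$, we find that $\gamma$ is nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:equivalence}]
Assume (a). For $Y$ smooth projective over $k$, we have $\Psi(X\times Y_K)=\Psi X\otimes M(Y)$, with operator $\N\otimes1$. Put $P=h(Y)\{q\}$. By Theorem \ref{th:comparison}, the map
\[\Hom_\cD(\Psi X(-b),P[b])\to\Hom_\cD(\Psi X,P[b])\]
given by $\N^b$ becomes, after tensoring with $\R$, a nonzero multiple of
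\[\N^b\colon H^{q+b,q}_\trop(X\times Y_K)\to H^{q,q+b}_\trop(X\times Y_K).\]
So it is surjective, and this remains true for every Chow motive $P$. The dual of the pair $\Psi X$ is a twist of itself, so the dual statement holds too. By Proposition \ref{pr:jordan}, $\Psi X$ is pure in $\cD$, which implies (b).

Lemmas \ref{le:lefschetz} and \ref{le:kimF} show that (b) implies (c). If (c) holds, then so do $\Kim(k)$ and $\Lef(k)$, by specialization of cycles on constant varieties. As $\mathrm{WM}$ is known, Theorem \ref{th:sufficient} gives (d). Finally, (d) implies (a) by Lemma \ref{le:pure}.
\end{proof}

\begin{corollary}\label{co:equivalence}
Conjecture \ref{conj} holds over $K$ if and only if $\Kim(F)$, $\Lef(F)$ and $\Par$ hold.
\end{corollary}

\begin{proof}
The conditions are sufficient by Theorem \ref{th:equivalence} and Lemma \ref{le:pure}. The first two are necessary by Theorem \ref{th:equivalence}. For $X=Y_K$, Theorem \ref{th:comparison} gives $H^{p,q}_\trop(X)=H^q(Y,\sK_T^p)\otimes\R$ and $\N_X=0$. So injectivity of $\N_X^{p-q}$ for $p>q$ implies $\Par$.
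\end{proof}

\section{Appendix: Splitting off Jordan blocks}

In this appendix, we prove the criterion for purity that was used for Theorem \ref{th:equivalence}.

\begin{proposition}\label{pr:jordan}
Let $\N\colon M\to M(-1)$ be a morphism in $\cD$. Suppose that for all $P\in\Chow(k)$ and $b\geq0$,
\begin{enumerate}
\item every map $M\to P[b]$ factors through $\N^b\colon M\to M(-b)$;
\item every map $P[-b]\to M$ factors through $\N^b\colon M(b)\to M$.
\end{enumerate}
Then $(M,\N)$ is pure.
\end{proposition}

\begin{proof}
Let the weights of $M$ lie in $[-m,m]$. Twisting by $(-1)$ raises weights by $2$, so $\N^{m+1}=0$. We use induction on $m$. If $m=0$, then $M$ is a Chow motive and $\N=0$.

Let $m>0$. The object $M(-m)$ has weights $\geq m$. Choose Chow motives $P_\pm$ and maps
\[\pi\colon M\to P_+[m],\qquad\iota\colon P_-[m]\to M(-m),\]
such that the fiber of $\pi$ has weights $<m$ and the cone of $\iota$ has weights $>m$. By orthogonality, $\N^m=\iota\nu\pi$ for some $\nu\colon P_+[m]\to P_-[m]$. By the two hypotheses, $\pi=s\N^m$ and $\iota=\N^ms'$ for some $s,s'$. Put $\sigma=s\N^ms'=\pi s'=s\iota$. Then
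\begin{equation}\label{eq:regular}
\pi=\sigma\nu\pi,\qquad\iota=\iota\nu\sigma,\qquad\sigma=\sigma\nu\sigma.
\end{equation}
So $\nu\sigma$ is idempotent. Let $P[m]$ be its image, with inclusion $e$ and projection $r$. Put $a=s'e$ and $c=r\nu s$, so that $c\N^ma=1$.

Let $B=\bigoplus_{j=0}^mP(j)[m]$. Give it the operator that maps the $j$-th summand identically to the $(j+1)$-st summand of $B(-1)$ and kills the last summand. This is a pure pair. Define $\alpha\colon B\to M$ and $\beta\colon M\to B$ by
\[\alpha_j=(\N^ja)(j),\qquad\beta_j=c(j)\circ\N^{m-j}.\]
Both commute with the operators, because $\N^{m+1}=0$. The entry $\beta_i\alpha_j$ is the identity for $i=j$ and zero for $j>i$, so $\beta\alpha$ is invertible. The idempotent $\alpha(\beta\alpha)^{-1}\beta$ therefore gives a decomposition of pairs $M=B\oplus M'$.

By \eqref{eq:regular}, we have $\pi=\sigma e\beta_0$, so $\pi$ vanishes on $M'$. Hence $M'$ is a retract of the fiber of $\pi$, and has weights $<m$. Likewise $\iota=\N^mar$ has zero projection to $M'(-m)$. Hence $M'(-m)$ is a retract of the cone of $\iota$, and $M'$ has weights $>-m$. The hypotheses pass to the summand $M'$, which is pure by induction.
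\end{proof}

\end{document}
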